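\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{defs}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defs]{Proposition}
\newtheorem{lem}[defs]{Lemma}
\newtheorem{cor}[defs]{Corollary}
\newtheorem*{NNths}{Theorem}
\newtheorem*{MT}{Main Theorem}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\z}{\mathbf{z}}

\title{Flat discs and configuration domains on $\mathbb{CP}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32G15. Secondary: 30F30}
\keywords{Quadratic differentials, configurations, \^homologous saddle
connections, Schwarz reflection}

\begin{document}

\begin{abstract}
Boissy proved that, in a stratum of quadratic differentials on
$\mathbb{CP}^1$, the components of the complement of the ``diagonal'' are
classified by the configuration of the shortest saddle connection. We give a
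short proof, which treats all configurations together. We cut the sphere into
cylinders and discs, parametrize the discs by an explicit formula, and deform
them by a homothety of the parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A quadratic differential on $\mathbb{CP}^1$ with at most simple poles turns the
sphere into a flat surface with cone points. Surfaces of area one degenerate in
their stratum when a saddle connection becomes short, and this saddle connection
carries with it all those that are \emph{\^homologous} to it. The way such a
collection cuts the surface is its \emph{configuration}. Configurations were
classified in \cite{EMZ} for Abelian differentials and in \cite{MZ} for quadratic
differentials. The list for genus zero is in \cite{B2}, and it is applied to
counting problems in \cite{AEZ}. An algebraic description of the corresponding
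degenerations is given in \cite{CC}.

Let $\Delta$ be the set of surfaces on which the minimal length is attained by two
saddle connections that are not \^homologous. Outside $\Delta$, the shortest saddle
connection determines a configuration. We give a new proof of the following result
of \cite{B1}.

\begin{MT}[Boissy]
Let $\Q_1$ be a stratum of area one quadratic differentials on $\mathbb{CP}^1$
with at most simple poles. The configuration of the shortest saddle connection
induces a bijection from the set of connected components of $\Q_1\setminus\Delta$
onto the set of configurations existing in the stratum.
\end{MT}

As in \cite{B1}, we prove a more general statement that depends on a parameter
$N\geq1$ (section~\ref{sec:sphere}). Marked points are allowed throughout.

Boissy's proof, the only earlier one known to us, collapses a saddle connection so
as to reach a smaller stratum. When both end points have odd order this needs a
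non-local surgery, hole transport, along an auxiliary path. The dependence on that
path is then controlled by a zippered rectangles construction. These steps occupy
sections 2--4 of \cite{B1}, and the other configurations are reduced to this
situation case by case. In the proof below nothing is collapsed. Those three
sections are replaced by one formula and two elementary estimates. Neither the
connectedness of the strata nor the list of configurations is used.

Two ideas are kept from \cite{B1}: cutting along the short saddle connections, and
lengthening the others by a diagonal matrix. Lemma~\ref{lem:pieces} is a form of
the classification in \cite{B2}, which also rests on the Gauss--Bonnet formula.
Our formula is of the classical Schwarz--Christoffel type. It is the analogue for
discs of the product formula by which Kontsevich proved that genus zero strata are
connected (see \cite{B1}). The power law for lengths when cone points collide is
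familiar from \cite{T}.

\subsection{Basic definitions}

A quadratic differential $q$ defines a flat metric $|q|^{1/2}$ with a horizontal
direction. A \emph{singularity} of order $k\geq-1$ is a cone point of angle
$(k+2)\pi$; poles have order $-1$ and marked points have order $0$. A
\emph{stratum} $\Q$ is the moduli space of such surfaces with prescribed orders,
and $\Q_1$ is its area one part. The group $GL_2^+(\mathbb{R})$ acts on $\Q$
through the flat charts. A \emph{saddle connection} $\gamma$ is a geodesic segment
that meets the singularities exactly at its ends. Its length is written
$|\gamma|$. It has constant direction up to sign, so it does not cross itself. We
use three standard facts.

\begin{enumerate}
\item[(F1)] A surface has finitely many saddle connections below any given length.
Disjoint saddle connections can be completed to a triangulation by saddle
connections. This triangulation persists on nearby surfaces, and its edge vectors
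define the topology of the stratum. Nearby surfaces are therefore related by
piecewise affine maps with bi-Lipschitz constant close to $1$. See \cite{MT} for
background.

\item[(F2)] (Gauss--Bonnet.) If a compact flat surface $Y$ has piecewise geodesic
boundary with angles $\theta_i$, and interior singularities of orders $k_j$, then
\[ \sum_i(\pi-\theta_i)-\pi\sum_j k_j=2\pi\chi(Y). \]

\item[(F3)] (Tightening.) Remove the interior singularities of such a $Y$, pass to
the universal cover, and complete it. The result is a CAT(0) space
(\cite[Chapter II.5]{BH}; see also \cite[\S2.2]{DPRT}). So a path between two
singularities, with no interior singularity on the way, is homotopic in this space
to a unique geodesic. This geodesic is a possibly empty chain of saddle
connections, and is not longer than the path. Whether a chain is a geodesic
depends only on its angles.
\end{enumerate}

\subsection{\^Homologous saddle connections}

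Let $\gamma_1,\gamma_2$ be the lifts of a saddle connection $\gamma$ to the double
cover on which $q$ is a square. In homology relative to the preimages of the
singularities, put $[\hat\gamma]=[\gamma_1]$ if $[\gamma_1]+[\gamma_2]=0$, and
$[\hat\gamma]=[\gamma_1]-[\gamma_2]$ if not. Saddle connections whose classes agree
up to sign are called \emph{\^homologous}. This relation is preserved when the
surface and the saddle connections are deformed continuously.

\begin{NNths}[Masur, Zorich {\cite[Proposition 1 and Theorem 1]{MZ}}]
Suppose that $q$ is not a global square. For distinct saddle connections
$\gamma,\gamma'$, each of the following is equivalent to their being \^homologous:
\begin{itemize}
\item $|\gamma|/|\gamma'|$ is constant near the surface in its stratum;
\item their interiors are disjoint, and some component of the complement of
$\gamma\cup\gamma'$ has trivial linear holonomy.
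\end{itemize}
Moreover, \^homologous saddle connections are parallel.
\end{NNths}

A surface is \emph{generic} if any two parallel saddle connections on it are
\^homologous. Generic surfaces are dense. Indeed, locally in $\Q$ there are
countably many pairs that are not \^homologous. For each of them the ratio of the
two periods is a nonconstant holomorphic function, so it is real only on a set of
measure zero.

Cutting a surface along a maximal collection $\F$ of \^homologous saddle
connections gives compact flat surfaces with boundary, the \emph{pieces}. The
\emph{configuration} of $\F$ records which members of $\F$ bound which pieces and
in what cyclic order, the angles at the boundary singularities, and the orders of
the interior singularities of each piece. (The holonomy type of each piece is also
recorded; on the sphere it is determined by the other data.) As in \cite{B1,B2}, a
configuration \emph{exists} in $\Q$ if it occurs on a generic surface of $\Q$.

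\subsection{Configuration domains}

Fix $N\geq1$. Let $\Q^N$ be the set of $S\in\Q$ such that, if $\gamma$ is a
shortest saddle connection, every saddle connection not \^homologous to $\gamma$
has length greater than $N|\gamma|$. For such an $S$, let $\F_S$ be the collection
of all saddle connections \^homologous to $\gamma$. The components of
$\Q^N_1=\Q^N\cap\Q_1$ are the \emph{configuration domains}. For $N=1$ we have
$\Q_1^N=\Q_1\setminus\Delta$.

\subsection{Reader's guide}
\begin{enumerate}
\item In section~\ref{sec:discs} we parametrize flat discs of perimeter $1$ by the
positions $\z$ of their singularities in the unit disc.
\item In section~\ref{sec:wide} we show that the homothety $\z\mapsto s\z$, with
$s\leq1$, reduces the width of a wide disc at most by a bounded factor, and makes
it arbitrarily large as $s\to0$. Hence two wide discs can be joined through wide
discs.
\item In section~\ref{sec:sphere} we check that $\F_S$ cuts $S$ into such discs
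and cylinders, and we deform the pieces independently.
\end{enumerate}

\section{Families of flat discs}\label{sec:discs}

In this section and the next, we fix integers $a\geq1$, $b\geq0$ and
$k_1,\dots,k_m\geq-1$ such that
\begin{equation}\label{eq:GB}
a+b+k_1+\dots+k_m=-2 .
\end{equation}
In particular $m\geq3$.

\begin{defs}\label{def:disc}
A \emph{flat disc} of type $(a,b;k_1,\dots,k_m)$ is a flat surface $X$,
homeomorphic to a closed disc, with the following properties. Its boundary is
horizontal and is divided by two points $A,B$ into two segments of length $1/2$.
The angles at $A$ and $B$ are $(a+1)\pi$ and $(b+1)\pi$. Its set $Z$ of interior
singularities consists of $m$ points, of orders $k_1,\dots,k_m$.
\end{defs}

Relation \eqref{eq:GB} is (F2) for $X$.

\subsection{Construction of the flat discs}

Let $\D$ be the closed unit disc. The set
\[
\Omega_r=\{\z=(z_1,\dots,z_m)\in\mathbb{C}^m:\ z_1=0,\ |z_j|<r,\
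z_i\neq z_j \text{ for } i\neq j\}
\]
is path connected, being a polydisc minus finitely many complex hyperplanes. For
$\z\in\Omega_1$ and $\zeta\in\partial\D\setminus\{1\}$, put
\begin{equation}\label{eq:rho}
\rho(z)=|z-1|^{a}\,|z-\zeta|^{b}\prod_{j=1}^m
|z-z_j|^{k_j/2}\,|1-\bar z_jz|^{k_j/2},
\qquad \ell=\int_{\partial\D}\rho\,|dz| .
\end{equation}

\begin{prop}\label{prop:param}
For each $\z\in\Omega_1$ there is exactly one $\zeta$ for which the metric
$\rho|dz|/\ell$ makes $\D$ a flat disc with $A=1$ and $B=\zeta$. This disc $X(\z)$
depends continuously on $\z$, in the sense of \textup{(F1)}. Every flat disc of the
given type is isomorphic to some $X(\z)$.
\end{prop}

\begin{proof}
The metric $\rho|dz|$ is that of the differential
\[
q=(z-1)^{2a}(z-\zeta)^{2b}\prod_j(z-z_j)^{k_j}(1-\bar z_jz)^{k_j}\,dz^2 ,
\]
which by \eqref{eq:GB} has order $k_1$ at $\infty$. For $z=e^{i\theta}$ we have
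\[
(z-\zeta)^2=-\zeta z|z-\zeta|^2,\quad
(z-z_j)(1-\bar z_jz)=z|z-z_j|^2,\quad dz^2=-z^2d\theta^2,
\]
and the first identity also holds with $1$ in place of $\zeta$. The powers of $z$
cancel by \eqref{eq:GB}, so $q=\pm\zeta^b\rho^2d\theta^2$ on the circle. After
multiplying $q$ by a constant, the circle is horizontal of length $1$. The angles
and orders are the required ones.

It remains to choose $\zeta=e^{i\varphi}$, $0<\varphi<2\pi$, so that the two
boundary segments have the same length. Put $x=\cot\frac\varphi2$. For
$0<\theta<2\pi$,
\[
|e^{i\theta}-\zeta|
=2\sin\tfrac\theta2\,\sin\tfrac\varphi2\,\bigl|x-\cot\tfrac\theta2\bigr| .
\]
So the difference of the two lengths is a positive multiple of
\[
G(x,\z)=\int_0^{2\pi}\operatorname{sgn}\bigl(x-\cot\tfrac\theta2\bigr)
\bigl|x-\cot\tfrac\theta2\bigr|^b\,\sin^{a+b}\tfrac\theta2\,
\prod_j|e^{i\theta}-z_j|^{k_j}\,d\theta .
\]
This function is continuous and strictly increasing in $x$. It has the sign of $x$
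for large $|x|$, by dominated convergence applied to $G/|x|^b$. Hence it has a
unique zero $x$, which is continuous in $\z$. The normalized differential then
varies continuously in a stratum (we mark $\zeta$ if $b=0$), and $X(\z)$ is one of
the two halves cut out by its saddle connections on $\partial\D$. This gives the
continuity of $X(\z)$.

Conversely, the double of a flat disc $X$ along its boundary is a Riemann sphere
with a quadratic differential and a reflection. By uniformization there is a
coordinate in which the reflection is $z\mapsto1/\bar z$, $X=\D$, $A=1$, and the
first interior singularity is $0$. Let $\z$ and $\zeta$ be the positions of $Z$
and $B$. The differential has the same divisor as $q$, so it is a constant
multiple of $q$. Hence $X=X(\z)$.
\end{proof}

\subsection{The width of a flat disc}

Let $D$ be a closed disc containing $Z$ in its interior. An \emph{arc} of $D$ is a
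piecewise smooth path that meets $Z\cup\partial D$ exactly at its ends, and is
injective except that its ends may coincide. It is \emph{essential} if each
component of its complement in $D$ contains a point of $Z$. Since $m\geq3$, an arc
that does not separate $D$ is essential.

\begin{defs}
The \emph{width} $\lambda(X)$ of a flat disc is the infimum of the lengths of its
essential arcs. We write $\lambda(\z)$ for $\lambda(X(\z))$.
\end{defs}

A very short arc is a small loop at a point of $Z$, or stays near a point of
$\partial X$. In both cases it is not essential, so $\lambda(\z)>0$. The
bi-Lipschitz maps of (F1) show that $\lambda(\z)$ is continuous.

\begin{lem}\label{lem:arcs}
Let $\eta$ be an arc of a flat disc $X$.
\begin{enumerate}
\item[a)] If $\eta$ is a geodesic segment, then it is essential.
\item[b)] If $\eta$ is essential, then $X$ contains a saddle connection of length
at most $|\eta|+1$ that does not lie in $\partial X$.
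\end{enumerate}
\end{lem}

\begin{proof}
a) Suppose that $\eta$ cuts off a region $Y$ with no interior singularity. If $Y$
is a disc, its angles are positive and at most two of them, at the ends of $\eta$,
are less than $\pi$. Then $\sum(\pi-\theta_i)<2\pi$, contrary to (F2). Otherwise
$\eta$ is a loop at a point of $Z$, and $Y$ is the annulus between $\eta$ and
$\partial X$. Its angles are positive multiples of $\pi$, and the one at $A$
exceeds $\pi$. Then $\sum(\pi-\theta_i)<0$, again contrary to (F2).

b) Extend each end of $\eta$ that lies on $\partial X$ along the boundary up to
$A$. This adds at most $1$ to the length. Tighten the resulting path by (F3).
Suppose that the chain obtained has no saddle connection outside $\partial X$.
Then $\eta$ is either a loop at a point of $Z$ that contracts without crossing the
other points of $Z$, or an arc homotopic into $\partial X$ in $X\setminus Z$. In
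the first case it encloses no point of $Z$. In the second it leaves all of $Z$ on
one side. Neither is possible for an essential arc.
\end{proof}

\section{Wide discs}\label{sec:wide}

Here $C\geq1$ denotes a constant that depends only on the type, and may change
from line to line. We write $u\asymp v$ for $v/C\leq u\leq Cv$.

\begin{lem}\label{lem:cluster}
If $\z\in\Omega_1\setminus\Omega_{1/2}$, then $\lambda(\z)\leq C$.
\end{lem}

\begin{proof}
Let $|z_j|\geq1/2$, and put $\varepsilon=1/(8m+8)$. The orthogonal projections of
$1,\zeta,z_1,\dots,z_m$ cut the segment $[z_1,z_j]$ into at most $m+1$ intervals.
The perpendicular bisector $I$ of the longest one is at Euclidean distance at
least $2\varepsilon$ from all these points. Note that $|1-\bar z_iz|\geq|z-z_i|$
on $\D$. So at the points of $\D$ within $\varepsilon$ of $I$, each modulus in the
formula for $\rho$ lies in $[\varepsilon,2]$, and $\rho\asymp1$. Hence the chord
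$I\cap\D$ has $\rho$-length at most $C$. Integrating over the part of $\partial\D$
near one of its ends gives $\ell\geq1/C$. The chord separates $z_1$ from $z_j$, so
it is essential.
\end{proof}

\begin{lem}\label{lem:scale}
If $\z\in\Omega_{1/2}$ and $0<s\leq1$, then
$\lambda(\z)\leq C\sqrt{s}\,\lambda(s\z)$.
\end{lem}

\begin{proof}
Let $D=\{|z|\leq3/4\}$. Uniformly on $\Omega_{1/2}$, formula \eqref{eq:rho} gives
\begin{equation}\label{eq:est}
\ell\asymp1,\qquad \rho\asymp\prod_j|z-z_j|^{k_j/2}\ \text{ on } D,\qquad
\rho\leq C\ \text{ on }\D\setminus D .
\end{equation}
Apply this to $\z$ and to $s\z$. The map $z\mapsto z/s$, from $sD\subset X(s\z)$
onto $D\subset X(\z)$, therefore multiplies lengths by at most
\[
C\,s^{1+\sum k_j/2}=C\,s^{-(a+b)/2}
\]
in the backward direction, and by at most $Cs^{(a+b)/2}\leq C\sqrt s$ in the
forward direction. Only the latter bound is needed.

Let $\eta$ be an essential arc of $X(s\z)$. After a small perturbation it is
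transverse to $\partial(sD)$. We claim that it contains an essential arc $\eta'$
of $sD$. If $\eta$ has an end in $Z$, follow it from this end until it first meets
$\partial(sD)$, or take all of $\eta$ if it never does. Otherwise $\eta$ separates
two points of $Z$. A path joining them inside $sD$ crosses $\eta$ an odd number of
times. So it crosses some component $\eta'$ of $\eta\cap sD$ an odd number of
times, and $\eta'$ separates the two points in $sD$. This proves the claim.

Now $\eta'/s$ is an essential arc of $D\subset X(\z)$, of length at most
$C\sqrt s\,|\eta|$. If it has ends on $\partial D$, extend them radially to
$\partial\D$. This gives an essential arc of $X(\z)$, and by \eqref{eq:est} adds at
most $C$ to the length. But $\eta'/s$, being essential, meets $\{|z|<1/2\}$. So if
it has an end on $\partial D$, it crosses the ring $5/8\leq|z|\leq3/4$, where
$\rho\asymp1$, and its length is already at least $1/C$. The extension thus
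multiplies the length by at most $C$, and $\lambda(\z)\leq C\sqrt s\,|\eta|$.
\end{proof}

\begin{prop}\label{prop:wide}
For each $N\geq1$ there is an $L$ such that any two flat discs of the given type
and of width greater than $L$ are joined by a path of flat discs of that type and
of width greater than $N$.
\end{prop}

\begin{proof}
Fix $C$ valid for both lemmas, and put $L=CN$. By Proposition~\ref{prop:param} and
Lemma~\ref{lem:cluster}, the discs are $X(\z^0)$ and $X(\z^1)$ with
$\z^0,\z^1\in\Omega_{1/2}$. Join these points by a path $(\z^t)_{0\leq t\leq1}$ in
$\Omega_{1/2}$. The function $\lambda(\z^t)$ has a positive minimum. So by
Lemma~\ref{lem:scale} there is $s_0\in(0,1]$ with $\lambda(s_0\z^t)>N$ for all
$t$. The same lemma gives $\lambda(s\z^i)>N$ for $i=0,1$ and all $s\in(0,1]$. Go
from $\z^0$ to $s_0\z^0$ by homotheties, then along $s_0\z^t$, and then from
$s_0\z^1$ to $\z^1$ by homotheties.
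\end{proof}

\section{Configuration domains on the Riemann sphere}\label{sec:sphere}

Let $\Q$ be a stratum on $\mathbb{CP}^1$, and let $N\geq1$. Cutting along a saddle
connection $\gamma$ produces two boundary circles of length $|\gamma|$ if $\gamma$
is closed, and one of length $2|\gamma|$ if it is not. We call this length the
\emph{perimeter} of $\gamma$.

\begin{lem}\label{lem:cyl}
Two distinct saddle connections on $S\in\Q$ are \^homologous if and only if they
are disjoint and the annulus between them is a flat cylinder, possibly with marked
points. They then have the same perimeter.
\end{lem}

\begin{proof}
We use the theorem of Masur and Zorich. A cylinder has trivial holonomy, which
gives one implication. Conversely, let $\gamma,\gamma'$ be \^homologous, and let
$Y$ be a component with trivial holonomy of $S$ cut along $\gamma\cup\gamma'$. It
has no interior pole, and its angles are positive multiples of $\pi$ because
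$\gamma$ and $\gamma'$ are parallel. By (F2), $\chi(Y)\leq0$, with equality only
if all angles are $\pi$ and all interior orders are $0$. In particular $Y$ is not
a disc. The faces of a connected graph on the sphere are discs, so $\gamma$ and
$\gamma'$ are disjoint and $Y$ is the annulus between them. Then $\chi(Y)=0$, and
$Y$ is a flat cylinder.
\end{proof}

Call $S\in\Q^N$ \emph{normalized} if the members of $\F_S$ are horizontal and have
perimeter $1$. Any surface of $\Q^N$ can be normalized by rotating and rescaling it
within $\Q^N$.

\begin{lem}\label{lem:pieces}
If $S\in\Q^N$ is normalized, then each piece of $S$ cut along $\F_S$ is a cylinder
without interior singularities, or a flat disc in the sense of
Definition~\ref{def:disc}.
\end{lem}

\begin{proof}
Let $X$ be a piece. Suppose first that one of its boundary circles, coming from
$\gamma\in\F_S$, has all its angles equal to $\pi$. The nearby horizontal leaves
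are closed, and lie in a maximal cylinder $Y\subset X$ without interior
singularities. The opposite boundary of $Y$ is a cycle of saddle connections of
total length $1$, separated from $\gamma$ by the core curve. Every saddle
connection of $S$ has length at least $1/2$. So this cycle is a single closed
saddle connection $\gamma'$, or has two terms of length $1/2$. In the latter case
both terms have minimal length, so they belong to $\F_S$. Since they meet, they
are the two sides of one saddle connection $\gamma'$, by Lemma~\ref{lem:cyl}. In
both cases $Y$ is the annulus between $\gamma$ and $\gamma'$. Hence
$\gamma'\in\F_S$ and $X=Y$.

Suppose now that each boundary circle of $X$ has an angle greater than $\pi$. Two
such circles would come from two members of $\F_S$ that do not bound a cylinder,
contrary to Lemma~\ref{lem:cyl}. So $X$ is a disc. Its boundary carries one
singularity, or two opposite ones. Take for $A$ one with angle greater than $\pi$,
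and for $B$ the opposite point.
\end{proof}

\begin{lem}\label{lem:open}
The set $\Q^N$ is open, and the configuration of $\F_S$ is locally constant on it.
\end{lem}

\begin{proof}
Let $\gamma$ be a shortest saddle connection of $S\in\Q^N$. Complete $\F_S$ to a
triangulation. For $S'$ near $S$, let $f:S'\to S$ be the piecewise affine map of
(F1), and put $\F'=f^{-1}(\F_S)$ and $\gamma'=f^{-1}(\gamma)$. The members of $\F'$
are \^homologous. So the angles between them are multiples of $\pi$, and are the
same as on $S$.

Let $\eta$ be a saddle connection of $S'$ with $|\eta|\leq N|\gamma'|$. If the
bi-Lipschitz constant of $f$ is close enough to $1$, then $f(\eta)$ is shorter
than every saddle connection of $S$ outside $\F_S$. So it tightens to a chain of
members of $\F_S$. The preimage of this chain has the same angles, so it is the
geodesic homotopic to $\eta$, which is $\eta$ itself. Thus $\eta\in\F'$. This shows
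that $S'\in\Q^N$ and $\F'\subset\F_{S'}$.

A further member of $\F_{S'}$ would be disjoint from $\F'$. It would lie inside
one of the discs, since the cylinders have no interior singularities. The annulus
between it and the boundary of that disc has an angle greater than $\pi$ at $A$,
contrary to Lemma~\ref{lem:cyl}. Hence $\F_{S'}=\F'$, which has the configuration
of $\F_S$.
\end{proof}

\begin{MT}
Let $\Q$ be a stratum of quadratic differentials on $\mathbb{CP}^1$ with at most
simple poles, and let $N\geq1$. The configuration of $\F_S$ induces a bijection
from the set of connected components of $\Q^N$ onto the set of configurations
existing in $\Q$. The same holds for $\Q_1^N$.
\end{MT}

\begin{proof}
Since $\Q^N\cong\Q_1^N\times\mathbb{R}_{>0}$, it suffices to treat $\Q^N$. For a
configuration $\mathcal{C}$, let $U_{\mathcal{C}}$ be the set of $S\in\Q^N$ such
that $\F_S$ has configuration $\mathcal{C}$. These sets are disjoint and cover
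$\Q^N$, and they are open by Lemma~\ref{lem:open}. We must show that
$U_{\mathcal{C}}$ is nonempty exactly when $\mathcal{C}$ exists in $\Q$, and that
it is then connected.

\emph{Existence.} If $U_{\mathcal{C}}$ is nonempty, it contains a generic surface,
so $\mathcal{C}$ exists. Conversely, let $\F$ realize $\mathcal{C}$ on a generic
surface. Rotate it so that $\F$ is horizontal, and \emph{stretch} it by
$\operatorname{diag}(1,t)$, with $t\geq1$. The members of $\F$ keep their lengths
and their configuration, and no saddle connection gets shorter. Those outside $\F$
are not horizontal, and only finitely many of them start below any given length.
So their minimal length tends to infinity with $t$. For large $t$ the surface is
in $U_{\mathcal{C}}$.

\emph{Connectedness.} Let $S_0,S_1\in U_{\mathcal{C}}$. Moving them within
$U_{\mathcal{C}}$, we may assume that they are generic and normalized. Since they
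have the same configuration, Lemma~\ref{lem:pieces} shows that they are glued in
the same pattern from cylinders and from flat discs of the same types. Choose
$L\geq N$ satisfying Proposition~\ref{prop:wide} for each of these types.
Stretching keeps both surfaces in $U_{\mathcal{C}}$, so we may assume that all
saddle connections outside $\F_{S_0}$ and $\F_{S_1}$ are longer than $L+1$. Then
every disc has width greater than $L$, by Lemma~\ref{lem:arcs}~b). Every cylinder
has height greater than $L$, because a cylinder of height $h$ is crossed by a
saddle connection of length at most $h+1$.

Join each disc of $S_0$ to the corresponding disc of $S_1$ through discs of width
greater than $N$. A cylinder of circumference $1$, with a singularity chosen on
each boundary circle, is determined by its height and its twist. Join
corresponding cylinders by interpolating these two numbers linearly.

All boundary circles keep length $1$, so at each time $t$ the pieces can be glued
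as $\mathcal{C}$ prescribes. For a closed saddle connection, we glue two circles so
that their singularities match. For the other saddle connections, we fold one
circle at its two opposite singularities. We obtain a continuous path $(S_t)$ in
$\Q$ from $S_0$ to $S_1$. The seams form a collection $\F_t$ of \^homologous saddle
connections of length at most $1$.

Let $\eta$ be a saddle connection of $S_t$ outside $\F_t$. Follow it from one end
until it next meets a singularity or a seam. This segment crosses a cylinder, or
it is an arc of a disc, and is then essential by Lemma~\ref{lem:arcs}~a). In both
cases $|\eta|>N$. Hence $S_t\in\Q^N$ for all $t$, and the path stays in
$U_{\mathcal{C}}$ by Lemma~\ref{lem:open}.
\end{proof}

The refinement near the boundary of the stratum, also stated in \cite{B1}, follows
at once.

\begin{cor}
Let $\mathcal{D}$ be a configuration domain and let $\delta>0$. The surfaces of
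$\mathcal{D}$ that have a saddle connection shorter than $\delta$ form a nonempty
connected set $\mathcal{D}_\delta$.
\end{cor}

\begin{proof}
For $t\geq1$, let $h_t(S)$ be obtained by stretching $S$ by the factor $t$
perpendicularly to $\F_S$, and rescaling to area one. The map $h_t$ preserves
$\mathcal{D}$, is continuous in $(t,S)$, and divides the minimal length by
$\sqrt t$. So it preserves $\mathcal{D}_\delta$, and for large $t$ it sends any
given path of $\mathcal{D}$ into $\mathcal{D}_\delta$.
\end{proof}

\end{document}
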